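\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\PP}{\textbf{P}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\alg}[1]{\begin{center}\fbox{\parbox{0.93\linewidth}{#1}}\end{center}}

\begin{document}
\title{A Complexity Dichotomy for Fully Justified Representation with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Complexity Dichotomy for Fully Justified Representation}
\institute{}
\maketitle

\begin{abstract}
A committee satisfying fully justified representation (FJR) can be found in polynomial time for approval utilities, whereas Baharav, de Raaij, and Totschnig showed that the task is \NP-hard for utilities in $\{0,1,\dots,5\}$. We determine the complexity for \emph{every} finite set $U$ of utility values. First, we show that the task is strongly \NP-hard whenever $U$ contains zero and two positive values, and thus already for $U=\{0,1,2\}$. Second, we give a polynomial-time algorithm for every $U$ that does not contain zero. Only the approval case remains, so the classification is complete. The same dichotomy holds in participatory budgeting for every finite set of costs. Lastly, we show that FJR is hard for cost utilities as soon as two different costs are allowed.

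\keywords{Participatory Budgeting \and Multi-Winner Voting \and Justified Representation \and Complexity Dichotomy}
\end{abstract}

\section{Introduction}

In committee elections and participatory budgeting (PB), a group of voters that could pay for some alternatives out of its share of the budget has a claim to be represented. The axioms of \emph{justified representation}, which originate with Aziz et al.~\cite{aziz2017}, make such claims precise. Among the most demanding is \emph{Fully Justified Representation (FJR)}, due to Peters et al.~\cite{peters2021}. It strengthens Extended Justified Representation (EJR), and it can be satisfied for all additive utilities and all costs. The rule that proves this, however, takes exponential time.

For approval utilities, efficient rules were found recently. Frank and Peters~\cite{frank2026} compute an FJR committee in polynomial time, and Teh~\cite{teh2026} does so for arbitrary costs. Neoh and Teh~\cite{neoh2026} extend the latter rule to additive utilities, where it achieves FJR up to one alternative.

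On the negative side, Baharav et al.~\cite[Sec.~4]{baharav2026} prove that finding an FJR committee is strongly \NP-hard\footnote{We call a search problem \NP-hard if solving it in polynomial time would give $\PP=\NP$.} for utilities in $\{0,1,\dots,5\}$. Their reduction uses the values $0$, $2$, and $5$. They also prove hardness for cost utilities with costs in $\{1,\dots,5\}$. Boehmer et al.~\cite{boehmer2026} show that even EJR is \NP-hard to satisfy for unit costs and unary-encoded utilities with two distinct positive values. These results leave open what happens on the smallest scales, such as a ballot on which each alternative receives zero, one, or two points.
\begin{center}
\textbf{Question 1.} Does FJR become intractable as soon as voters can express two degrees of support?
\end{center}

A second issue is the role of zero. Adding a constant to all utilities changes what FJR requires, because a small group compares the outcome to a set with fewer alternatives. Hardness for $\{0,1,2\}$ therefore says nothing about $\{1,2,3\}$.
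\begin{center}
\textbf{Question 2.} For exactly which finite sets of utility values can FJR be satisfied in polynomial time?
\end{center}

\subsection{Contributions}

We answer both questions, for committee elections and for PB with costs from any fixed finite set. Table~\ref{tab:results} gives an overview.

\begin{theorem}\label{thm:dichotomy}
Fix non-empty finite sets $U\subseteq\N$ and $\Gamma\subseteq\N^+$, and consider PB instances with all utilities in $U$ and all costs in $\Gamma$. If $0\in U$ and $|U|\geq3$, then finding an outcome satisfying FJR is strongly \NP-hard. In all other cases, such an outcome can be found in polynomial time.
\end{theorem}

In Section~\ref{sec:hardness}, we prove hardness for the utilities $\{0,a,b\}$, for all $0<a<b$, which answers \textbf{Question 1}. All supporters of an alternative give it the same utility in our instances, and the costs of the two kinds of alternatives can be prescribed freely. Hence the same reduction shows hardness for cost utilities with any two distinct costs, such as $1$ and $2$. The reduction starts from a gap version of a multi-covering problem. Its hardness, proved in Appendix~\ref{app:cover}, rests on the PCP theorem.

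In Section~\ref{sec:positive}, we give a deterministic polynomial-time algorithm for positive utilities and costs bounded by a constant. This completes the answer to \textbf{Question 2}. For example, FJR is hard for $\{0,1,2\}$ but tractable for $\{1,\dots,100\}$. We also show that the bound on the utilities cannot be relaxed from a constant to a polynomial.

\begin{table}[htbp]
\centering
\caption{Complexity of Satisfying FJR for a Fixed Finite Set $U$ of Utility Values}
\label{tab:results}
\setlength{\tabcolsep}{8pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\toprule
\textbf{Utilities \textbackslash{} Costs} & \textbf{Unit} & \textbf{Fixed finite set} & \textbf{General}\\
\midrule
$0\in U$, $|U|\leq2$ & \PP{} \cite{frank2026,teh2026} & \PP{} \cite{teh2026} & \PP{} \cite{teh2026}\\
$0\in U$, $|U|\geq3$ & \NP-hard (Thm.~\ref{thm:hard}) & \NP-hard (Thm.~\ref{thm:hard}) & \NP-hard (Thm.~\ref{thm:hard})\\
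$0\notin U$ & \PP{} (Thm.~\ref{thm:positive}) & \PP{} (Thm.~\ref{thm:positive}) & unknown\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:model}

Our notation follows \cite{baharav2026,peters2021}. We write $\N=\{0,1,\dots\}$, $\N^+=\N\setminus\{0\}$, $[x]=\{1,\dots,x\}$, and $x_+=\max\{x,0\}$.

\subsection{Participatory Budgeting}

A \emph{PB instance} consists of a set $N$ of $n$ voters, a set $C$ of $m$ alternatives, a budget $B\in\N^+$, costs $\cost\colon C\to\N^+$, and utilities $u_i\colon C\to\N$ for $i\in N$. Costs and utilities extend additively to sets. An outcome $W\subseteq C$ is \emph{feasible} if $\cost(W)\leq B$. It is \emph{exhaustive} if it is an inclusion-maximal feasible outcome. A \emph{voting rule} maps each instance to a feasible outcome.

In a \emph{committee election}, all costs are $1$ and the budget is denoted by $k$. An instance has \emph{approval utilities} if always $u_i(c)\in\{0,1\}$, and \emph{cost utilities} if always $u_i(c)\in\{0,\cost(c)\}$.

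\subsection{Justified Representation}

\begin{definition}[FJR \cite{peters2021}]
A \emph{claim} is a pair $(S,T)$ with $\emptyset\neq S\subseteq N$, $T\subseteq C$, and $|S|/n\geq\cost(T)/B$. Its \emph{level} is $\min_{i\in S}u_i(T)$. An outcome $W$ \emph{meets} the claim if $u_i(W)$ is at least this level for some $i\in S$. A feasible outcome satisfies \emph{FJR} if it meets every claim.
\end{definition}

FJR is unaffected by multiplying all utilities by the same positive number. We use two known algorithms.

\begin{proposition}[\cite{teh2026}, see also \cite{neoh2026}]\label{prop:approval}
For approval utilities and arbitrary costs, an outcome satisfying FJR can be found in polynomial time.
\end{proposition}

\begin{proposition}[{\cite[App.~A.5]{baharav2026}}]\label{prop:budget}
For every fixed budget $B$, an outcome satisfying FJR can be found in time $O(m^{2B}n^2)$.
\end{proposition}

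\section{FJR Hardness}\label{sec:hardness}

In this section, we show that two kinds of alternatives with different utilities make FJR intractable, whatever they cost.

\begin{theorem}\label{thm:hard}
Fix integers $0<a<b$ and $\alpha,\gamma\in\N^+$. Unless $\PP=\NP$, no polynomial-time voting rule satisfies FJR on all instances in which every alternative either has cost $\alpha$ and utilities in $\{0,a\}$, or has cost $\gamma$ and utilities in $\{0,b\}$.
\end{theorem}

Let $(X_r)_{r\in R}$ be a family of subsets of a finite set $X$. For $T\subseteq R$, let $\cov_t(T)$ be the number of elements that lie in $X_r$ for at least $t$ indices $r\in T$. We reduce from the following promise problem.

\alg{\textsc{GapMultiCover}$(t,d)$: Given a family $(X_r)_{r\in R}$ of $d$-element subsets of $X$, distinguish the following cases.\\
YES: Some non-empty $T\subseteq R$ has $\cov_{t+1}(T)\geq d|T|/(t+1)$.\\
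NO: Every non-empty $T\subseteq R$ has $\cov_{t}(T)<d|T|/(t+1)$.}

\begin{lemma}\label{lem:cover}
For every $t\geq2$ there is $q\in\N^+$ such that \textsc{GapMultiCover}$(t,d)$ is \NP-hard for every positive multiple $d$ of $q$.
\end{lemma}

The proof is deferred to Appendix~\ref{app:cover}.

As in \cite{baharav2026}, our voters choose between shared alternatives and an outside option. There, the outside option is a private alternative of utility $5$ and the shared alternatives have utility $2$. The argument uses that a voter who makes up for her private alternative with shared ones ends up strictly better off. This fails for the utilities $\{0,1,2\}$, and the gap between $t$ and $t+1$ takes its place. We also give \emph{every} group of a certain constant size its own fallback alternative, which forces the rule to give utility $b$ to almost everyone. With sufficiently many copies of the covering instance, the rule can afford this only by using shared alternatives efficiently in one of the copies.

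\begin{proof}[of Theorem~\ref{thm:hard}]
Let $t=\lceil b/a\rceil\geq2$, so that $(t-1)a<b<(t+1)a$. Take $q$ from Lemma~\ref{lem:cover}, and let $d=(t+1)q\alpha$ and $g=q\gamma$. All of these are constants.

Given an instance of \textsc{GapMultiCover}$(t,d)$, we set $N=[g]\times X$ and $B=\gamma|X|$. We call $\{j\}\times X$ the $j$th \emph{block}. Since $n/B=q$, a non-empty group $S$ can claim $T$ exactly if $|S|\geq q\cost(T)$. There are two kinds of alternatives.
\begin{itemize}
\item For $j\in[g]$ and $r\in R$, the \emph{shared} alternative $c_{j,r}$ costs $\alpha$ and gives utility $a$ to the voters in $\{j\}\times X_r$.
\item For every set $Q$ of exactly $g$ voters, the \emph{fallback} alternative $f_Q$ costs $\gamma$ and gives utility $b$ to the voters in $Q$.
\end{itemize}
All other utilities are $0$. As $g$ is constant, the instance has polynomial size.

Let $W$ be an outcome satisfying FJR, and let $T_j=\{r\in R:c_{j,r}\in W\}$. We accept if some $T_j$ is non-empty and has $\cov_t(T_j)\geq q\alpha|T_j|$. Since $q\alpha=d/(t+1)$, we never accept a NO instance.

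Now consider a YES instance with witness $T^*$, and suppose that we do not accept. Let $s_j$ be the number of voters $i$ in block $j$ with $u_i(W)\geq b$. Let $p_j$ be the number of pairs $(i,Q)$ with $i$ in block $j$, $i\in Q$, and $f_Q\in W$. We claim that
\begin{equation}\label{eq:block}
s_j\leq q\alpha|T_j|+p_j-1\qquad\text{for all }j\in[g].
\end{equation}
A voter with utility at least $b$ supports a selected fallback alternative or at least $t$ selected shared alternatives. Thus $s_j\leq\cov_t(T_j)+p_j$. If $T_j\neq\emptyset$, then $\cov_t(T_j)\leq q\alpha|T_j|-1$, and \eqref{eq:block} follows.

If $T_j=\emptyset$, consider the voters of block $j$ whose elements are covered at least $t+1$ times by $T^*$. There are at least $q\alpha|T^*|$ of them, so they can claim $\{c_{j,r}:r\in T^*\}$, at level at least $(t+1)a>b$. Hence some voter in block $j$ has utility more than $b$. This block receives utility only from fallback alternatives, so she supports at least two selected ones. Therefore $s_j\leq p_j-1$, which is again \eqref{eq:block}.

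Each selected fallback alternative contributes exactly $g=q\gamma$ to $\sum_jp_j$. Summing \eqref{eq:block} gives
\[
\sum_{j\in[g]}s_j\leq q\cost(W)-g\leq n-g.
\]
So there is a set $Q$ of $g$ voters who all have utility less than $b$. The claim $(Q,\{f_Q\})$ has level $b$ and is not met, a contradiction. Thus we accept exactly the YES instances. \qed
\end{proof}

Taking $\alpha=\gamma=1$ gives hardness for committee elections with utilities in $\{0,a,b\}$. Taking $\alpha=a$ and $\gamma=b$ gives hardness for cost utilities. Cost utilities with a single cost are rescaled approval utilities, so Proposition~\ref{prop:approval} yields a second dichotomy.

\begin{corollary}
Fix a non-empty set $\Gamma\subseteq\N^+$. For cost utilities with costs in $\Gamma$, finding an outcome satisfying FJR is strongly \NP-hard if $|\Gamma|\geq2$, and it takes polynomial time if $|\Gamma|=1$.
\end{corollary}

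\section{FJR for Positive Utilities}\label{sec:positive}

We now turn to instances in which every voter gains something from every alternative.

\begin{theorem}\label{thm:positive}
For every fixed $D$, an outcome satisfying FJR can be found in polynomial time for all instances with utilities and costs in $[D]$.
\end{theorem}

The idea is as follows. A group that does not include almost all voters must leave part of the budget unspent. With positive utilities, this loss outweighs the error of a rule that satisfies FJR up to one alternative. So such a rule can fail only on claims by nearly the whole electorate. To meet those, it suffices to raise a small number of voters to the highest level of any claim, which we do by local search.

We may assume $D\geq2$. Multiply all utilities by $D$ and let $H=D^2$, so that
\[
1\leq\cost(c)\leq u_i(c)\leq H\qquad\text{for all }i\in N,\ c\in C.
\]
Let $K=2H^2+2H$. By Proposition~\ref{prop:budget}, we may assume
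\begin{equation}\label{eq:large}
B>(8H^3K)^2.
\end{equation}
We may also assume $\cost(C)>B$, since otherwise we select everything. Then $B<mH$, and every exhaustive outcome $W$ has $u_i(W)\geq\cost(W)>B-H$ for all $i$.

Call a claim \emph{relevant} if its level exceeds $B-H$. Exhaustive outcomes meet all other claims. The \emph{slack} of a claim $(S,T)$ is the integer $j=B-\cost(T)\geq0$. By the definition of a claim, $|N\setminus S|\leq jn/B$. A relevant claim has $\cost(T)\geq|T|>(B-H)/H\geq B/(2H)$, and therefore
\begin{equation}\label{eq:relevant}
j\leq\Bigl(1-\frac1{2H}\Bigr)B\qquad\text{and}\qquad|S|>\frac n{2H}.
\end{equation}

\subsection{Bounding the Levels of Claims}

Our first outcome comes from a variant of Residual-Budget Greedy \cite{teh2026,neoh2026}, run on the utilities minus the costs. The rule and the argument with nondecreasing rates are adapted from this line of work, in which the division by a voter's remaining demand is credited to Ai. We include the proof because we need a bound for subgroups of a claiming group.

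\begin{lemma}\label{lem:greedy}
In polynomial time, we can find an exhaustive outcome $W_0$ with the following property. Let $(S,T)$ be a relevant claim with level $\beta$ and slack $j$, let $g\geq0$, and let $S'\subseteq S$ be non-empty with $|S'|\geq|S|-gn/B$. Then
\[
\max_{i\in S'}u_i(W_0)>\beta+j-(g+2)H.
\]
\end{lemma}

\begin{proof}
Let $v_i(c)=u_i(c)-\cost(c)\in\{0,\dots,H\}$ and $L=(m+1)H$. Start with $W=\emptyset$ and budgets $b_i=B/n$, and run the rounds $\ell=L,L-1,\dots,H$. In round $\ell$, voter $i$ is \emph{active} as long as $v_i(W)\leq\ell-H$. An active voter has the \emph{rate} $r_i=b_i/(\ell-v_i(W))$ and offers $r_iv_i(c)\leq b_i$ for each $c\notin W$. While the offers for some $c\notin W$ sum to at least $\cost(c)$, we add $c$ to $W$. The active voters then pay their offers in a fixed order until the cost is covered, the last payer possibly paying less. After the final round, we extend $W$ to an exhaustive outcome $W_0$. After $s$ purchases, all budgets are multiples of $1/(n(L!)^s)$, so this takes polynomial time.

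Let $\ell=\max_{i\in S'}v_i(W_0)+H$ and $\beta'=\beta-\cost(T)$. Then $v_i(T)\geq\beta'$ for all $i\in S$, and $\beta'\leq H\cost(T)$. We show that
\begin{equation}\label{eq:level}
\ell\geq\beta'-gH.
\end{equation}
We may assume $\beta'>\ell$. Consider $W$ and the rates at the end of round $\ell$. Every $i\in S'$ has been active throughout. Her rate has never decreased, since she pays at most her current rate per unit of $v_i$, and moving to the next round lowers the denominator. So her payment for each $c\in W$ satisfies $p_i(c)\leq r_iv_i(c)$, and
\[
\frac Bn=\sum_{c\in W}p_i(c)+r_i(\ell-v_i(W))\leq r_i\ell.
\]
Consequently,
\begin{align*}
\sum_{c\in T\cap W}p_i(c)+r_iv_i(T\setminus W)
&\geq\sum_{c\in W}p_i(c)+r_i\bigl(v_i(T)-v_i(W)\bigr)\\
&=\frac Bn+r_i\bigl(v_i(T)-\ell\bigr)\ \geq\ \frac Bn\cdot\frac{\beta'}{\ell}.
\end{align*}
Sum this over $S'$. For each $c\in T$, the payments (if $c\in W$) or the offers (if $c\notin W$) add up to at most $\cost(c)$. Since $|S'|B/n\geq\cost(T)-g$, we get $\cost(T)\geq(\cost(T)-g)\beta'/\ell$. Thus $\ell\geq\beta'-g\beta'/\cost(T)$, which gives \eqref{eq:level}. Finally,
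\[
\max_{i\in S'}u_i(W_0)=\ell-H+\cost(W_0)>\beta'+B-(g+2)H=\beta+j-(g+2)H.\tag*{\qed}
\]
\end{proof}

Order the voters by decreasing $u_i(W_0)$. Let $N^+$ consist of the first $\lfloor2Hn/B\rfloor<n$ voters, and let $\theta_0$ be the utility of the next one.

\begin{lemma}\label{lem:levels}
Consider a relevant claim with level $\beta$ and slack $j$. Then $\beta<\theta_0+K-j$. Moreover, if $\beta\leq\theta_0$, then $W_0$ meets the claim.
\end{lemma}

\begin{proof}
Let $(S,T)$ be the claim. By \eqref{eq:large} and \eqref{eq:relevant}, $S'=S\setminus N^+$ is non-empty. Lemma~\ref{lem:greedy} with $g=2H$ gives $\theta_0>\beta+j-K$.

If $W_0$ does not meet the claim, then Lemma~\ref{lem:greedy} with $S'=S$ and $g=0$ gives $j<2H$. So $|N\setminus S|\leq|N^+|$, and $S$ contains a voter with utility at least $\theta_0$. Hence $\beta>\theta_0$. \qed
\end{proof}

\subsection{Meeting the Claims of Almost All Voters}

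If some relevant claim has a level above $\theta_0$, we look for an outcome with the following property, which is easy to check.

\begin{definition}
For an integer $\theta$, an exhaustive outcome $W$ is \emph{$\theta$-safe} if, for every integer $j$ with $0\leq j\leq(1-\frac1{2H})B$, more than $jn/B$ voters have $u_i(W)\geq\theta-(j-K)_+$.
\end{definition}

Suppose that a relevant claim $(S^*,T^*)$ has level $\theta$ and slack at most $K$. The few voters outside $S^*$ may have very low utility for $T^*$, and they could lead a local search astray. We therefore filter them out first. For $G\subseteq N$ and $W\subseteq C$, define the \emph{deficit} $\dfc_G(W)=\sum_{i\in G}(\theta-u_i(W))_+$.

\begin{lemma}\label{lem:filter}
Given $\theta$, we can list in polynomial time subsets of $N$ such that, for every relevant claim $(S^*,T^*)$ with level $\theta$ and slack at most $K$, some listed set $G$ satisfies
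\begin{equation}\label{eq:filter}
|N\setminus G|+\dfc_G(T^*)\leq\frac n{4H}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=1/(16HK)$ and $s=H^2/\eta^4$. For all $\tau\in[B]$ and $(c_1,\dots,c_s)\in C^s$, we list
\[
G=\{i\in N:\hat u_i\geq\theta-\eta B\},\qquad\text{where }\hat u_i=\frac\tau s\sum_{r=1}^su_i(c_r).
\]
Take $\tau=|T^*|\leq B$, and draw $c_1,\dots,c_s$ independently and uniformly from $T^*$. Then $\hat u_i$ has mean $u_i(T^*)$ and variance at most $B^2H^2/s$, so $\E|\hat u_i-u_i(T^*)|\leq\eta^2B$. We bound the expected contribution of each voter to the left-hand side of \eqref{eq:filter}.

A voter in $S^*$ has no deficit, and by Markov's inequality she lies outside $G$ with probability at most $\eta$. A voter outside $S^*$ contributes $1$ if she is not in $G$, and at most $\eta B+|\hat u_i-u_i(T^*)|$ if she is. As $\eta B\geq1$, her expected contribution is at most $3\eta B$. There are at most $Kn/B$ such voters. So the expected total is at most $\eta n+3\eta Kn\leq n/(4H)$, and some listed set does at least as well. \qed
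\end{proof}

Next, we run a swap-based local search. As in the analysis of local-search PAV \cite{aziz2018}, we sum the effect of several swaps. Our potential is linear until slightly above $\theta$ and then flattens over a range of about $\sqrt B$. As a result, a local optimum can have a large deficit only if many voters reach $\theta$.

\begin{lemma}\label{lem:search}
There is a polynomial-time procedure that, given an integer $\theta$ with $\theta_0<\theta\leq\theta_0+K$, either returns a $\theta$-safe outcome or fails. It does not fail if some relevant claim has level $\theta$ and slack at most $K$.
\end{lemma}

\begin{proof}
Let $M=\lceil\sqrt B\rceil$ and
\[
\varphi(x)=\begin{cases}x&\text{if }x\leq H,\\ x-(x-H)^2/(2M)&\text{if }H\leq x\leq H+M,\\ H+M/2&\text{if }x\geq H+M.\end{cases}
\]
Its derivative takes values in $[0,1]$ and is $(1/M)$-Lipschitz.

We try every set $G$ from Lemma~\ref{lem:filter}, and every one of the at most $(m+1)^H$ ways to prescribe how many alternatives of each cost a feasible outcome contains. We start from any outcome $W$ with the prescribed numbers. As long as possible, we exchange an alternative in $W$ for one of equal cost outside $W$ so as to increase
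\[
\Phi(W)=\sum_{i\in G}\varphi(u_i(W)-\theta).
\]
Since $2M\Phi$ is a polynomially bounded integer, this ends after polynomially many steps. We extend the result to an exhaustive outcome and return it if it is $\theta$-safe. If no trial succeeds, we fail.

Let $(S^*,T^*)$ be a claim as in the statement. Consider the trial in which $G$ satisfies \eqref{eq:filter} and the prescribed numbers are those of $T^*$. Let $W$ be its local optimum, $x_i=u_i(W)-\theta$, and $P=\{i\in G:x_i\geq0\}$.

Match $W\setminus T^*$ with $T^*\setminus W$ in pairs of equal cost. This gives at most $B$ swaps, none of which increases $\Phi$. Suppose that a swap changes the utility of voter $i$ by $\delta\in[-H,H]$. Her term in $\Phi$ then changes by exactly $\varphi'(x_i)\delta$ if $x_i<0$, and by at least $\varphi'(x_i)\delta-H^2/(2M)$ otherwise. Summing over the swaps,
\[
0\geq\sum_{i\in G}\varphi'(x_i)\bigl(u_i(T^*)-\theta\bigr)-\sum_{i\in G}\varphi'(x_i)x_i-|P|\frac{BH^2}{2M}.
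\]
The first sum is at least $-\dfc_G(T^*)$. The second is at most $|P|(H+M)-\dfc_G(W)$. Hence
\begin{equation}\label{eq:local}
\dfc_G(W)-\dfc_G(T^*)\leq|P|\Bigl(H+M+\frac{BH^2}{2M}\Bigr)\leq2H^2\sqrt B\,|P|.
\end{equation}

Suppose that the extension of $W$ violates the safety condition for some $j$. Then so does $W$. Let $w=(j-K)_++1$, and note that $j\leq Kw$. We have $|P|\leq jn/B\leq Kwn/B$, and at least $n-jn/B\geq n/(2H)$ voters have $u_i(W)\leq\theta-w$. By \eqref{eq:filter} and $w\geq1$,
\[
\dfc_G(W)-\dfc_G(T^*)\geq w\Bigl(\frac n{2H}-|N\setminus G|-\dfc_G(T^*)\Bigr)\geq\frac{wn}{4H}.
\]
Together with \eqref{eq:local}, this gives $\sqrt B\leq8H^3K$, contradicting \eqref{eq:large}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:positive}]
Compute $W_0$ and $\theta_0$, and run the procedure of Lemma~\ref{lem:search} for $\theta=\theta_0+1,\dots,\theta_0+K$. If all runs fail, return $W_0$. Otherwise, return the outcome of the successful run with the largest $\theta$.

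Let $\beta^*$ be the largest level of a relevant claim, or $0$ if there is none. If $\beta^*>\theta_0$, then Lemma~\ref{lem:levels} shows that $\beta^*<\theta_0+K$ and that a claim of level $\beta^*$ has slack less than $K$. So the run for $\theta=\beta^*$ succeeds. Thus, if we return $W_0$, then $\beta^*\leq\theta_0$, and $W_0$ satisfies FJR by Lemma~\ref{lem:levels}.

Otherwise, we return a $\theta$-safe outcome $W$ with $\theta\geq\max\{\beta^*,\theta_0\}$. Let $(S,T)$ be a relevant claim with level $\beta$ and slack $j$. By Lemma~\ref{lem:levels}, $\beta\leq\min\{\theta,\theta+K-j\}=\theta-(j-K)_+$. By \eqref{eq:relevant} and safety, more than $jn/B\geq|N\setminus S|$ voters have $u_i(W)\geq\beta$. One of them lies in $S$, so $W$ meets the claim. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
If $0\in U$ and $|U|\geq3$, apply Theorem~\ref{thm:hard} with two positive values from $U$ and $\alpha=\gamma\in\Gamma$. If $0\in U$ and $|U|\leq2$, rescale and apply Proposition~\ref{prop:approval}. If $0\notin U$, apply Theorem~\ref{thm:positive}. \qed
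\end{proof}

The exponent of our running time grows with $D$. The next observation shows that polynomial dependence on $D$ is out of reach.

\begin{proposition}
Finding an FJR committee of size at most $k$ is strongly \NP-hard for utilities in $\{1,k+2,2k+3\}$.
\end{proposition}

\begin{proof}
Given a committee election with utilities $u_i(c)\in\{0,1,2\}$, let $u_i'(c)=(k+1)u_i(c)+1$. If a feasible $W$ does not meet a claim $(S,T)$ under $u$, then
\[
\min_{i\in S}u'_i(T)\geq(k+1)\Bigl(\max_{i\in S}u_i(W)+1\Bigr)>\max_{i\in S}u'_i(W).
\]
So FJR under $u'$ implies FJR under $u$, and Theorem~\ref{thm:hard} applies. \qed
\end{proof}

\section{Discussion}

For every fixed finite set of utility values and every fixed finite set of costs, the complexity of satisfying FJR is now known. In particular, the recent algorithms for approval utilities cannot be extended to any larger scale that contains zero, unless $\PP=\NP$.

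Our results locate the boundary of polynomial time and are not meant to be practical: both the reduction and the algorithm have very large constant exponents. We leave three questions open. First, is FJR for positive utilities fixed-parameter tractable in $D$? Second, does Theorem~\ref{thm:positive} extend to unbounded costs? Third, is EJR \NP-hard to satisfy for some fixed finite set of utilities? Our reduction does not show this, since the group that claims the shared alternatives need not agree on any one of them.

\appendix

\section{Gap Multi-Cover is \NP-hard}\label{app:cover}

We prove Lemma~\ref{lem:cover} by a reduction from projection games. The set system is a version of Feige's partition gadget \cite{feige1998}. Such gadgets have been combined with smooth games and Poisson estimates to prove hardness of concave coverage problems \cite{barman2019,barman2020,dudycz2020}. Those results concern subfamilies of a prescribed size. Here, the NO case must hold for \emph{every} non-empty subfamily, however small, so we first construct games whose soundness scales with the number of labeled vertices.

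\subsection{Projection Games}

A \emph{projection game} consists of a biregular bipartite multigraph with sides $V$ and $Z$, finite alphabets $\Sigma$ and $\Pi$, and a map $\pi_e\colon\Sigma\to\Pi$ for every edge $e$. Parallel edges carry the same map. We write $v_e\in V$ and $z_e\in Z$ for the endpoints of $e$. Labelings $A\colon V\to\Sigma$ and $A'\colon Z\to\Pi$ \emph{satisfy} $e$ if $\pi_e(A(v_e))=A'(z_e)$. The \emph{value} of the game is the largest fraction of edges that can be satisfied at once. The \emph{$r$-fold product} has the $r$-tuples of vertices, edges, and labels, with the maps applied coordinatewise.

We use three standard facts.
\begin{description}
\item[(F1)] For some $\delta>0$, it is \NP-hard to distinguish value $1$ from value at most $1-\delta$ for games with degree $3$ on $V$, degree $5$ on $Z$, $|\Sigma|=7$, and $|\Pi|=2$. This is the clause--variable game in \cite[Sec.~2]{feige1998}.
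\item[(F2)] For fixed alphabets and all $\delta,\delta'>0$, there is $r$ such that the $r$-fold product of every game of value at most $1-\delta$ has value at most $\delta'$ \cite{raz1998}.
\item[(F3)] For every $\lambda>0$ there is $\Delta$ such that, for every finite set $V$, one can construct in polynomial time a symmetric matrix $\Lambda\in\N^{V\times V}$ with row sums $\Delta$ whose eigenvalues orthogonal to the all-ones vector have absolute value at most $\lambda\Delta$. Powers of the expanders in \cite[Sec.~2]{dinur2007} have this property.
\end{description}

A \emph{partial labeling} is a map $A\colon V'\to\Sigma$ with $V'\subseteq V$, and its \emph{density} is $|V'|/|V|$. Choose $z\in Z$ uniformly, and choose two edges $e,e'$ at $z$ independently and uniformly. We let $\col(A)$ be the probability that $v_e,v_{e'}\in V'$ and $\pi_e(A(v_e))=\pi_{e'}(A(v_{e'}))$.

\begin{lemma}\label{lem:game}
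For every $\varepsilon\in(0,1)$, there is a polynomial-time reduction from the problem in (F1) to projection games whose degrees and alphabets depend only on $\varepsilon$, with the following properties.
\begin{enumerate}
\item[(i)] YES instances yield games of value $1$.
\item[(ii)] NO instances yield games in which every partial labeling $A$ of density $\mu$ has $\col(A)\leq\varepsilon\mu$.
\item[(iii)] For every $v\in V$ and all distinct $\sigma,\sigma'\in\Sigma$, at most an $\varepsilon$-fraction of the edges $e$ at $v$ have $\pi_e(\sigma)=\pi_e(\sigma')$.
\end{enumerate}
\end{lemma}

Bounds of type (ii) underlie the work of Dinur and Steurer \cite{dinur2014}. We obtain ours by adding trivial constraints before repeating the game, in the spirit of Feige and Kilian \cite{feige2000}. Property (iii) is Khot's smoothness, and the last step below is his construction \cite{khot2002}.

\begin{proof}
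The \emph{walk matrix} of a game is the transition matrix on $V$ of two steps along uniformly random edges. By biregularity, it is symmetric, stochastic, and positive semidefinite. All three steps below clearly preserve value $1$.

\emph{Step 1: Expansion.} Start with a game from (F1), with walk matrix $P_0$. Take $\Lambda$ and $\Delta$ from (F3) with $\lambda^2\leq\varepsilon/4$, and an integer $M$ with $3/(3+5M)\leq\varepsilon/4$. Replace each edge by $\Delta$ parallel copies. For every $w\in V$, add $M$ new vertices to $Z$, and join each of them to each $v\in V$ by $5\Lambda_{vw}$ edges. All new edges carry the same constant map.

The degrees are now $(3+5M)\Delta$ on $V$ and $5\Delta$ on $Z$. In the NO case, the value is at most $1-3\delta/(3+5M)$. The walk matrix is
\[
P=\frac{3P_0+5M(\Lambda/\Delta)^2}{3+5M},
\]
so its eigenvalues orthogonal to the all-ones vector lie in $[0,\varepsilon/2]$.

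\emph{Step 2: Repetition.} By (F2), take an $r$-fold product whose value in the NO case is at most $\varepsilon^2/2$. Its walk matrix $P^{\otimes r}$ obeys the same eigenvalue bound. Let $A$ be a partial labeling of density $\mu$ in the NO case. The probability that $v_e$ and $v_{e'}$ are both labeled is at most $\mu^2+\varepsilon\mu/2$. This proves (ii) for $\mu\leq\varepsilon/2$.

For $\mu>\varepsilon/2$, extend $A$ arbitrarily, and label each $z$ by $\pi_{e'}(A(v_{e'}))$ for a random edge $e'$ at $z$. In expectation, this satisfies at least a $\col(A)$-fraction of the edges. Hence $\col(A)\leq\varepsilon^2/2\leq\varepsilon\mu$.

\emph{Step 3: Smoothness.} Now let $V,Z,\Sigma,\Pi$ refer to the game from Step 2, and let $J=\lceil1/\varepsilon\rceil$. The final game has the sides $V^J$ and $[J]\times V^{J-1}\times Z$, and the alphabets $\Sigma^J$ and $\Sigma^{J-1}\times\Pi$. For each $v\in V^J$, each $j\in[J]$, and each old edge $e$ at $v_j$, it has an edge from $v$ to $(j,v_{-j},z_e)$ with the map $\sigma\mapsto(\sigma_{-j},\pi_e(\sigma_j))$. Here the subscript $-j$ omits coordinate $j$. This game is biregular.

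Two labels that differ in coordinate $j_0$ can have the same image only if $j=j_0$, which gives (iii). For (ii), condition on $j$ and $v_{-j}$. The $j$th coordinate of a partial labeling then defines a partial labeling of the old game, and a collision in the new game implies one in the old game. So the conditional collision probability is at most $\varepsilon$ times the density of this labeling. These densities average to $\mu$. \qed
\end{proof}

\subsection{A Binomial Estimate}

The next lemma says that covering elements $t$ times at random is less efficient than covering them exactly $t+1$ times by design.

\begin{lemma}\label{lem:binomial}
For every $t\geq2$ there are $\kappa\in(0,\frac14]$ and an integer $h>t+1$ such that, for all $s\in\N$,
\[
\Pr\Bigl[\operatorname{Bin}\Bigl(s,\frac{t+1}h\Bigr)\geq t\Bigr]\leq(1-2\kappa)\frac sh.
\]
\end{lemma}

\begin{proof}
Let $Y$ be Poisson with mean $\lambda>0$, and let $p_j=\Pr[Y=j]$. With $x=t(t-1)\geq2$, we have $(t+1)(t+2)\leq6x$. Therefore
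\begin{align*}
\lambda-(t+1)\Pr[Y\geq t]&=\sum_{j<t}jp_j+\sum_{j\geq t}(j-t-1)p_j\\
&\geq(t-1)p_{t-1}-p_t+p_{t+2}\ \geq\ p_t\Bigl(\frac x\lambda+\frac{\lambda^2}{6x}-1\Bigr).
\end{align*}
By the AM--GM inequality, $\frac x{2\lambda}+\frac x{2\lambda}+\frac{\lambda^2}{6x}\geq3(x/24)^{1/3}\geq3\cdot12^{-1/3}>1$. So $(t+1)\Pr[Y\geq t]/\lambda<1$ for all $\lambda>0$. This ratio is continuous and tends to $0$ both as $\lambda\to0$ and as $\lambda\to\infty$. Hence it is at most $1-3\kappa$ for some $\kappa\in(0,\frac14]$.

The total variation distance between $\operatorname{Bin}(s,p)$ and the Poisson distribution with mean $sp$ is at most $sp^2$ \cite{lecam1960}. For $p=(t+1)/h$, the probability in the statement is thus at most $(1-3\kappa+(t+1)^2/h)\,s/h$. Any $h\geq(t+1)^2/\kappa$ works. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

\begin{proof}
Take $\kappa$ and $h$ from Lemma~\ref{lem:binomial}, and a game from Lemma~\ref{lem:game} with $\varepsilon=\kappa/h^3$. Let $\Delta_V$ and $\Delta_Z$ be its degrees.

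The ground set $X$ consists of all tuples $(z,e_1,\dots,e_h,\omega)$, where $z\in Z$, the $e_j$ are edges at $z$ (not necessarily distinct), and $\omega$ maps each symbol in $\Pi$ to a $(t+1)$-element subset of $[h]$. The index set is $R=[h]\times V\times\Sigma$, and
\[
X_{(j,v,\sigma)}=\bigl\{(z,e_1,\dots,e_h,\omega)\in X:\ v_{e_j}=v\text{ and }j\in\omega(\pi_{e_j}(\sigma))\bigr\}.
\]
The construction has polynomial size, and every set has the same constant size
\[
q=\Delta_V\Delta_Z^{h-1}\binom{h-1}{t}\binom h{t+1}^{|\Pi|-1}.
\]
It suffices to treat $d=q$, since cloning every element equally often multiplies $d$ and all coverage counts by the same factor.

\emph{YES instances.} Let $A,A'$ satisfy all edges, and let $T=\{(j,v,A(v)):j\in[h],v\in V\}$. An element $(z,e_1,\dots,e_h,\omega)$ is covered once for each $j\in\omega(A'(z))$, so exactly $t+1$ times. Double counting gives $(t+1)\cov_{t+1}(T)=d|T|$.

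\emph{NO instances.} Let $T\subseteq R$ be non-empty. Define the lists $L_j(v)=\{\sigma:(j,v,\sigma)\in T\}$. Let $\mu_j$ be the average of $|L_j(v)|$ over $v\in V$, and let $\mu=\sum_j\mu_j>0$. Choose an element of $X$ uniformly, and let $Y$ be the number of sets indexed by $T$ that contain it. Each $e_j$ is a uniformly random edge, so
\[
\frac{d|T|}{|X|}=\E Y=\frac{(t+1)\mu}h.
\]
Since $\Pr[Y\geq t]=\cov_t(T)/|X|$, it remains to show that $\Pr[Y\geq t]<\mu/h$.

Condition on $\tau=(z,e_1,\dots,e_h)$. An \emph{item} is a pair $(j,\sigma)$ with $\sigma\in L_j(v_{e_j})$, and its \emph{symbol} is $\pi_{e_j}(\sigma)$. Let $s$ be the number of items, so that $\E s=\mu$. Call $\tau$ \emph{bad} if $s<2h$ and two distinct items have the same symbol. If $\tau$ is not bad, then
\[
\Pr[Y\geq t\mid\tau]\leq(1-2\kappa)\frac sh.
\]
Indeed, for $s\geq2h$ the right-hand side is at least $1$. For $s<2h$, all symbols are distinct and the values of $\omega$ are independent, so $Y$ has distribution $\operatorname{Bin}(s,(t+1)/h)$ and Lemma~\ref{lem:binomial} applies. Hence
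\begin{equation}\label{eq:bad}
\Pr[Y\geq t]\leq(1-2\kappa)\frac\mu h+\Pr[\tau\text{ is bad}].
\end{equation}

A bad tuple involves only lists with fewer than $2h$ labels. So we discard all longer lists and bound the expected number of pairs of remaining items with equal symbols. For pairs with the same index $j$, property (iii) and $\binom\ell2\leq h\ell$ for $\ell<2h$ give the bound $h\varepsilon\mu_j$.

For pairs with different indices, split the remaining lists $L_j(\cdot)$ into $2h$ partial labelings, the $\rho$th of which assigns to $v$ the $\rho$th label of $L_j(v)$, if there is one. Their densities sum to at most $\mu_j$. For a partial labeling $A$ and $(z,y)\in Z\times\Pi$, let $F_A(z,y)$ be the fraction of edges $e$ at $z$ for which $v_e$ is labeled and $\pi_e(A(v_e))=y$. Under the inner product $\langle F,F'\rangle=\E_z\sum_yF(z,y)F'(z,y)$, we have $\|F_A\|^2=\col(A)$. Let $F_j$ be the sum of the $2h$ functions $F_A$ that belong to index $j$. By the Cauchy--Schwarz inequality and property (ii), $\|F_j\|^2\leq2h\varepsilon\mu_j$. For $j\neq j'$, the edges $e_j$ and $e_{j'}$ are independent given $z$. So the expected number of pairs with indices $j,j'$ and equal symbols is
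\[
\langle F_j,F_{j'}\rangle\leq\tfrac12\bigl(\|F_j\|^2+\|F_{j'}\|^2\bigr)\leq h\varepsilon(\mu_j+\mu_{j'}).
\]
Summing over all indices and all unordered pairs of indices,
\[
\Pr[\tau\text{ is bad}]\leq h\varepsilon\mu+h(h-1)\varepsilon\mu=\frac{\kappa\mu}h.
\]
With \eqref{eq:bad}, we obtain $\Pr[Y\geq t]\leq(1-\kappa)\mu/h<\mu/h$, as required. \qed
\end{proof}

\end{document}
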